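\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ucA}{\mathscr A}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\QQ}}

\title[Lifting abelian threefolds]{Lifting abelian threefolds by twisting
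Jacobians of plane quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loughran and Sankaran proved that principally polarised abelian
threefolds given over finitely many distinct fields $\FF_p$ have a common
lift to $\QQ$, by showing that their moduli stack satisfies weak
approximation over every number field. We give a short proof of both
results, in which one approximates the coefficients of a plane quartic
and a twisting parameter. It does not use the stable rationality of the
coarse moduli space, Shimura's theorem on fields of moduli, or
approximation arguments on stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The most direct way to find a variety over $\QQ$ with given local
behaviour is to write down equations and approximate their coefficients.
We show that this method works for principally polarised abelian
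varieties (ppavs) of dimension three.

\subsection{Lifting abelian threefolds}

For a ternary quartic form $F$ defining a smooth curve, let $J_F$ be the
Jacobian of that curve, and let $J_F^d$ be its quadratic twist by a
non-zero scalar $d$.

\begin{theorem}\label{thm:lift}
Let $k$ be a number field and $S$ a finite set of non-zero prime ideals
of $\cO_k$. Suppose given a principally polarised abelian threefold
$A_{\fp}$ over the residue field $\FF_{\fp}$ for each $\fp\in S$. Then
some principally polarised abelian threefold $A$ over $k$ has good
reduction isomorphic to $A_{\fp}$ at every $\fp\in S$. One can take
$A=J_F^d$, with $F$ and $d$ defined over $k$.
\end{theorem}

For $k=\QQ$, the existence of $A$ is the main theorem of Loughran and
Sankaran \cite[Thm.~1.1]{LS}. Primes above $2$ are allowed, and $A_{\fp}$
may be decomposable or a hyperelliptic Jacobian.

\subsection{Weak approximation for the moduli stack}

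Loughran and Sankaran deduce their lifting theorem from the following
result \cite[Thm.~1.6]{LS} about the moduli stack $\ucA_3$, which our
argument also gives.

\begin{theorem}\label{thm:stack}
For every number field $k$, the image of $\ucA_3(k)$ is dense in
$\prod_v\ucA_3(k_v)$, where $v$ runs over all places of $k$.
\end{theorem}

Their proof passes through the coarse moduli space $\cA_3$, which they
show to be stably rational using invariant theory. A rational point of
$\cA_3$ need not come from a ppav over the ground field, and does not
determine one. To return to $\ucA_3$ they therefore use a theorem of
Shimura \cite{Shi} to neutralise the generic gerbe, and they establish
birational invariance, a fibration theorem and Hensel's lemma for stacks.

We need none of these steps. We work with the family $J_F^d$, whose base
is an open subset of $\AA^{16}$, and we measure closeness on Mumford's
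scheme $H$ of projectively embedded ppavs. A point of $H$ is an actual
ppav, so no field of moduli question arises, and the usual Hensel's lemma
applies. Apart from the basic properties of $H$, the only substantial
input is Torelli's theorem, on which \cite{LS} also relies.

\subsection{Earlier work}

Approximation of coefficients is used for abelian surfaces in
\cite[\S4.3]{LS}. A remark in \cite[\S4.4]{LS} suggests that it does not
extend to threefolds, since a quadratic twist of the Jacobian of a quartic
need not be a Jacobian. Our observation is that it does extend once the
twist is treated as one more coefficient.

That a quadratic twist is the only obstruction is due to Serre
\cite{Ser}; see also \cite[Thm.~1.1]{Rit} and \cite[Prop.~3.1]{BR}. We
prove the case we need in Lemma~\ref{lem:twist}, using the classical
description of the canonical curve inside the projectivised tangent space
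of its Jacobian. Ritzenthaler \cite[\S2]{Rit}, following an idea of
Serre, lifts a threefold from a single finite field by lifting curves and
then twisting. The deduction in \S\ref{sec:WA} is the standard argument
for retract rational varieties, which goes back to Saltman \cite{Sal}.

\subsection*{Conventions}

Isomorphisms of ppavs respect the polarisations, and Jacobians carry
their canonical polarisation. We regard the stack $\ucA_3$ over $\ZZ$ and
the coarse space $\cA_3$ over $\QQ$. The ring of integers of the
completion $k_{\fp}$ is written $\cO_{\fp}$. As in \cite{LS}, the set
$\ucA_3(k_v)$ of isomorphism classes carries the topology of \cite{Chr}.
This matters only for Theorem~\ref{thm:stack}, where we use just that
morphisms induce continuous maps \cite[Thm.~9.0.3]{Chr}.

\section{Background on moduli}\label{sec:background}

Here we state the classical results that we shall use.

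\subsection{Mumford's scheme}\label{subsec:H}

Let $\pi\colon B\to T$ be an abelian scheme of relative dimension $3$
over a locally noetherian base, with principal polarisation $\lambda$.
Let $L$ be the pull-back of the Poincar\'e bundle along $(1,\lambda)$.
Then $\cE_B=\pi_*(L^{\otimes 3})$ is locally free of rank $N=6^3$, and
its formation commutes with base change. A \emph{rigidification} of $B$
is a $T$-isomorphism $\PP(\cE_B)\cong\PP^{N-1}_T$. Over a field, a
rigidification always exists.

The functor of isomorphism classes of rigidified $(B,\lambda)$ is
represented by a quasi-projective scheme $H$ over $\ZZ$
\cite[Prop.~7.3]{MFK}. By definition $H\to\ucA_3$ is a $\PGL_N$-torsor.
Now $\ucA_3$ is smooth over $\ZZ$ by a theorem of Grothendieck
\cite[Thm.~2.4.1]{Oor}, and over $\CC$ it is a quotient of the Siegel
upper half-space, which is connected of dimension $6$. Thus
\emph{$H$ is smooth over $\ZZ$ and $H_{\QQ}$ is geometrically
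irreducible}, and $\cA_3$ is geometrically irreducible of dimension $6$.

\subsection{Torelli's theorem}\label{subsec:torelli}

We use this in its precise form \cite[Th\'eor\`eme~2]{Ser}. Let $C$ and
$C'$ be smooth plane quartics over an algebraically closed field. Then
every isomorphism of ppavs $J(C')\to J(C)$ equals $f_*$ or $-f_*$ for
some isomorphism $f\colon C'\to C$.

\subsection{Quadratic twists}\label{subsec:twists}

Let $B$ be a principally polarised abelian scheme over a $\QQ$-scheme
$T$, and let $d$ be a unit on $T$. The involution $-1$ preserves the
polarisation, so twisting by it along the \'etale double cover
$T[\sqrt d]\to T$ gives a principally polarised abelian scheme $B^d$ over
$T$. This construction commutes with base change. Over a field, $B^d$ is
the form of $B$ given by the Galois cocycle
$\sigma\mapsto\sigma(\sqrt d)/\sqrt d\in\{\pm1\}$.

\section{A rational family of abelian threefolds}\label{sec:family}

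Let $U\subset\AA^{15}_{\QQ}$ be the open set of ternary quartic forms that
define smooth curves. Throughout this section $K$ denotes an arbitrary
field of characteristic $0$.

\subsection{Jacobians of quartics}

We begin with the usual dimension count.

\begin{lemma}\label{lem:generic}
There is a dense open subset $H^\circ\subset H_{\QQ}$ such that, for
every $K$, the ppav underlying any point of $H^\circ(K)$ is isomorphic
over $\Kbar$ to the Jacobian of a smooth plane quartic.
\end{lemma}

\begin{proof}
Consider the morphism $U\to\cA_3$ given by $F\mapsto J_F$. Two quartics
over $\Qbar$ with the same image are isomorphic by Torelli's theorem, and
hence projectively equivalent, since they are canonically embedded. So
each geometric fibre lies in one $\GL_3$-orbit, and the image has
dimension at least $15-9=6$. By Chevalley's theorem the image contains a
dense open subset of $\cA_3$. Take $H^\circ$ to be the preimage of this
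subset under the surjection $H_{\QQ}\to\cA_3$.
\end{proof}

\begin{lemma}[Serre]\label{lem:twist}
Let $A$ be a ppav over $K$ that is isomorphic over $\Kbar$ to the Jacobian
of a smooth plane quartic. Then $A\cong J_F^d$ over $K$ for some
$F\in U(K)$ and $d\in K^\times$.
\end{lemma}

\begin{proof}
Choose a $K$-basis of the tangent space $T_0A$, and use it to identify
the space of lines in $T_0A$ with $\PP^2_K$. Let $C$ be a smooth quartic
over $\Kbar$ and $\varphi\colon J(C)\to A_{\Kbar}$ an isomorphism. The
canonical map embeds $C$ in the space of lines in
$\mathrm{H}^0(C,\omega_C)^\vee=T_0J(C)$. Composing it with the
differential of $\varphi$ gives an embedding
$\iota_\varphi\colon C\to\PP^2_{\Kbar}$ whose image is a quartic. This
construction commutes with Galois conjugation. Since the canonical map is
functorial and $-1$ acts trivially on lines, we also have
\begin{equation}\label{eq:functorial}
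\iota_{\pm\varphi\circ f_*}=\iota_\varphi\circ f
\quad\text{for every isomorphism } f\colon C'\to C.
\end{equation}
Replacing $C$ by its image, we may assume that $\iota_\varphi$ is the
inclusion of $C$ in $\PP^2_{\Kbar}$.

Let $\sigma\in\Gal(\Kbar/K)$ and consider the conjugate isomorphism
${}^\sigma\varphi\colon J({}^\sigma C)\to A_{\Kbar}$. By Torelli's theorem
\[
{}^\sigma\varphi=\varepsilon(\sigma)\,\varphi\circ f_*
\]
for a sign $\varepsilon(\sigma)$ and an isomorphism
$f\colon{}^\sigma C\to C$. Then
$\iota_{{}^\sigma\varphi}=\iota_\varphi\circ f$ by \eqref{eq:functorial}.
But $\iota_{{}^\sigma\varphi}$ and $\iota_\varphi$ are both inclusions,
so ${}^\sigma C=C$ and $f$ is the identity.

It follows that an equation $F$ of $C$, scaled to have one coefficient
equal to $1$, lies in $U(K)$, and that
$\varphi\colon (J_F)_{\Kbar}\to A_{\Kbar}$ satisfies
${}^\sigma\varphi=\varepsilon(\sigma)\varphi$ for all $\sigma$. Hence
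$\varepsilon$ is a character, which is continuous because $\varphi$ is
defined over a finite extension of $K$. Thus
$\varepsilon(\sigma)=\sigma(\sqrt d)/\sqrt d$ for some $d\in K^\times$,
and $A\cong J_F^d$.
\end{proof}

\subsection{The parameter space}\label{subsec:P}

Let $T=U\times\Gm\subset\AA^{16}_{\QQ}$. Twisting the relative Jacobian of
the universal quartic by the coordinate on $\Gm$ gives a principally
polarised abelian scheme $B\to T$ whose fibre at $(F,d)$ is $J_F^d$.

Let $P\to T$ be the scheme of rigidifications of $B$. Over any open set
$T'\subset T$ on which the vector bundle $\cE_B$ is free, $P$ is
isomorphic to $T'\times\PGL_N$. So $P$ is smooth, geometrically
irreducible and rational over $\QQ$. Its points are triples $(F,d,r)$,
where $r$ is a rigidification of $J_F^d$, and the universal property of
$H$ gives a morphism
\[
\psi\colon P\longrightarrow H_{\QQ},\qquad (F,d,r)\longmapsto (J_F^d,r).
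\]
If $(A,r)\in H^\circ(K)$, then Lemmas~\ref{lem:generic}
and~\ref{lem:twist} provide a $K$-isomorphism $A\cong J_F^d$, along which
we may transport $r$. Therefore
\begin{equation}\label{eq:onto}
H^\circ(K)\subset\psi(P(K))
\quad\text{for every field $K$ of characteristic $0$.}
\end{equation}

\section{Weak approximation}\label{sec:WA}

\subsection{Weak approximation for $H$}

Let $k$ be a number field and $v$ a place of $k$. Recall the following
consequence of the implicit function theorem.
\begin{itemize}
\item[$(*)$] If $X$ is a smooth irreducible variety over $k_v$, then
every non-empty $v$-adically open subset of $X(k_v)$ is Zariski dense
in $X$.
\end{itemize}

\begin{theorem}\label{thm:H}
Let $S$ be a finite set of places of $k$, and let $W_v\subset H(k_v)$ be
non-empty and open for each $v\in S$. Then there is a point $x\in P(k)$
with $\psi(x)\in W_v$ for all $v\in S$. In particular, $H(k)$ is dense in
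$\prod_vH(k_v)$.
\end{theorem}

\begin{proof}
By $(*)$, each $W_v$ meets $H^\circ(k_v)$. So the open set
$\psi^{-1}(W_v)\subset P(k_v)$ is non-empty, by \eqref{eq:onto}. Choose a
dense open $P^\circ\subset P$ that is isomorphic to an open subset of an
affine space over $\QQ$. By $(*)$ again, $\psi^{-1}(W_v)$ meets
$P^\circ(k_v)$. As $k$ is dense in $\prod_{v\in S}k_v$, approximating
coordinates gives a point $x\in P^\circ(k)$ lying in $\psi^{-1}(W_v)$ for
all $v\in S$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:stack}}

The map $\prod_vH(k_v)\to\prod_v\ucA_3(k_v)$ is continuous, and it is
surjective because every ppav over a field has a rigidification. It
therefore carries the dense subset $H(k)$ to a dense subset, which is
contained in the image of $\ucA_3(k)$. \qed

\subsection*{Proof of Theorem \ref{thm:lift}}

For each $\fp\in S$, rigidify $A_{\fp}$ to obtain a point
$h_{\fp}\in H(\FF_{\fp})$. Choose an affine open neighbourhood
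$Y_{\fp}\subset H$ of this point, and embed it as a closed subscheme of an
affine space over $\ZZ$. Put
\[
W_{\fp}=\{h\in Y_{\fp}(\cO_{\fp})\mid h\equiv h_{\fp} \bmod \fp\}.
\]
This set is open in $Y_{\fp}(k_{\fp})$, and hence in $H(k_{\fp})$, since
it is given by integrality and congruence conditions on the coordinates.
It is non-empty by Hensel's lemma, since $H$ is smooth over $\ZZ$.

Theorem~\ref{thm:H} gives $x=(F,d,r)\in P(k)$ with $\psi(x)\in W_{\fp}$
for all $\fp\in S$. Let $A=J_F^d$. For $\fp\in S$, the coordinates of
$\psi(x)$ in $Y_{\fp}$ lie in $k\cap\cO_{\fp}$, the localisation of
$\cO_k$ at $\fp$, and reduce to those of $h_{\fp}$. Thus $A$ extends to a
principally polarised abelian scheme over this local ring, with special
fibre $A_{\fp}$. An abelian scheme over a discrete valuation ring is the
N\'eron model of its generic fibre \cite[\S1.2, Prop.~8]{BLR}, so
$A_{\fp}$ is the reduction of $A$ at $\fp$. \qed

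\begin{remark}
The quartic $F$ may have bad reduction at $\fp$, and $d$ need not be a
unit there. Curves and twists are used only in characteristic $0$, while
reduction takes place on $H$. This is why hyperelliptic Jacobians,
decomposable ppavs and residue characteristic $2$ need no separate
treatment.
\end{remark}

\end{document}
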